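\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\e}{\epsilon}
\newcommand{\Sone}{\mathbb{S}^1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A short proof of regularity for $\det D^2u=f(u)$]{A short proof of the Mooney--Sen regularity theorem for $\det D^2u = f(u)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mooney and Sen on convex solutions of
$$\det D^2u=f(u)$$
in the plane, where $f$ is measurable and lies between two positive constants. Such solutions satisfy an interior $C^{1,1}$ estimate, and their level curves are smooth and become elliptical at the minimum point. The main step bounds the deviation of the Mooney--Sen monotone quantity from its value on radial solutions by its own rate of dissipation. This follows from Gronwall's lemma, because every positive solution of $E''+E=E^{-3}$ is periodic. The proof also shows that the level curves are analytic and converge at a power rate.
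\end{abstract}
\maketitle

\section{Introduction}
This paper concerns convex Alexandrov solutions of
\begin{equation}\label{MA}
\det D^2u=f(u),\qquad 0<\lambda\le f\le\Lambda,
\end{equation}
in two dimensions, where $f$ is only Borel measurable. Two-sided bounds on $\det D^2u$ do not by themselves bound the Hessian \cite{Wang}. Mooney and Sen \cite{MS} discovered that they do when the right-hand side is a function of $u$. Our purpose is to prove their theorem by a shorter route.

Write $S_t=\{u<t\}$. As in \cite[Section 5]{MS}, the sections are centered at the minimum point. Thus $S_1$ is a bounded convex domain, $u\in C(\overline{S_1})$ equals $1$ on $\partial S_1$, and $u(0)=\min u=0$. We call $u$ \emph{normalized} if $\diam S_1\le N$, where $N\ge6\lambda^{-1/4}$ is a fixed constant depending only on $\lambda,\Lambda$. This includes the usual normalization $B_c\subset S_1\subset B_C$.

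\begin{theorem}\label{Main}
Let $u$ be a normalized solution of \eqref{MA} in $S_1\subset\mathbb{R}^2$.
\begin{enumerate}[label=\Roman*.]
\item We have $u\in C^{1,1}_{loc}(S_1)$ and $\|D^2u\|_{L^\infty(S_{1/2})}\le C(\lambda,\Lambda)$.
\item For $0<t<1$ the curve $\{u=t\}$ is real analytic and has positive curvature. The neighboring level curves are given in terms of $f$, up to a third order error, by the expansion \eqref{expansion}.
\item The curves $|S_t|^{-1/2}\{u=t\}$ converge smoothly to an ellipse as $t\to0$. Their support functions converge in every $C^k$ at the rate $O(t^\alpha)$, where $\alpha=\alpha(\lambda,\Lambda)>0$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{MS} with two additions: the rate in III, and the analyticity in II, which was conjectured there.

In \cite{MS} the expansion in II is obtained from the hodograph and partial Legendre transforms and an iteration over sections, and the smoothness is quoted from Li \cite{Li}. For I and III, Mooney and Sen introduce an affine invariant monotone quantity. Its total dissipation is finite, but this does not by itself stop the sections from becoming slowly more eccentric. They rule this out by combining two compactness lemmas, a linearization at the disk, a moving affine gauge, a Noether conservation law and an exit time argument. Jin, Mooney, Sen, Tu and Xiong \cite{JMSTX} have since extended the monotonicity to all dimensions. They obtain asymptotics at an isolated zero when the right-hand side is a power of $u$ times a H\"older function of $x$, using a classification of blow-ups, spectral analysis and the Merle--Zaag lemma.

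Our proof has two parts, both carried out on the support function $h(t,\theta)$ of $S_t$. At positive heights, $h$ solves a uniformly elliptic equation that is invariant under translations in $\theta$. Part II then follows from classical linear estimates and the parameter trick of Angenent \cite{An}, in the localized form of \cite{EPS}.

At the minimum point we use the monotone quantity of \cite{MS}, in a form $q$ that equals $1$ on radial solutions. The new ingredient is the inequality
$$|1-q(t)|\le -C\,t\,q'(t).$$
It plays the role of a \L ojasiewicz--Simon inequality \cite{Si}, but it holds at every small height, with no assumption that $S_t$ is close to an ellipse. It forces the dissipation to decay like a power of $t$. The changes of shape are then summable in the original coordinates, and none of the five steps listed above is needed. No result of \cite{MS}, \cite{JMSTX} or \cite{Li} is assumed. The computations that we share with the first two papers are credited and carried out in full.

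Section \ref{sec:pre} lists the classical facts we use and derives the equation for $h$. Section \ref{sec:positive} proves II. Section \ref{sec:min} treats the minimum point and completes the proof of Theorem \ref{Main}. Section \ref{sec:further} contains two questions.

\section{Preliminaries}\label{sec:pre}
Positive constants that depend only on $\lambda,\Lambda,N$ are called universal and are denoted by $c,C$. We write $a\sim b$ for $cb\le a\le Cb$.

\subsection{Sections and rescaling}
Besides the comparison principle, we use two facts about the Monge--Amp\`ere equation (see \cite{Fi}). First, in the plane the bounds $\lambda\le\det D^2u\le\Lambda$ imply that $u$ is strictly convex and $C^1$ \cite{Al}, \cite{Caf}. Second, Alexandrov's maximum principle states that
$$(1-u(x))^2\le C\dist(x,\partial S_1)\,\diam(S_1)\,|Du(S_1)|.$$
For a normalized solution $|Du(S_1)|\le\Lambda|S_1|\le C$, and so
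\begin{equation}\label{alex}
\dist(x,\partial S_1)\ge c\,(1-u(x))^2 .
\end{equation}

For $0<\tau\le1$ and $A\in SL(2)$, the function
\begin{equation}\label{rescale}
\tilde u(x)=\tau^{-1}u(\sqrt\tau Ax)
\end{equation}
solves \eqref{MA} with $\tilde f(s)=f(\tau s)$.

\begin{lemma}\label{john}
For each $\tau\in(0,1]$ there is an $A\in SL(2)$ for which $\tilde u$ is normalized.
\end{lemma}
\begin{proof}
By John's lemma we can arrange that $B_\sigma(x_0)\subset\{\tilde u<1\}\subset B_{2\sigma}(x_0)$ for some $\sigma$ and $x_0$. By comparison, $\tilde u\le1+\frac{\sqrt\lambda}{2}(|x-x_0|^2-\sigma^2)$ in $B_\sigma(x_0)$. Since $\tilde u(x_0)\ge0$, we get $\sigma^2\le2/\sqrt\lambda$, and hence $4\sigma\le N$.
\end{proof}

\subsection{Support functions}
Let $n=(\cos\theta,\sin\theta)$ and $n^\perp=(-\sin\theta,\cos\theta)$, and set
$$h(t,\theta)=\max_{\{u\le t\}}x\cdot n .$$
For $0<t<1$ the maximum is attained at a single point $X(t,\theta)$, and $X$ is a homeomorphism from $(0,1)\times\Sone$ onto $S_1\setminus\{0\}$. Define a continuous function $v>0$ by
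$$Du(X)=n/v .$$
We recall from \cite{Sch} that $X=hn+h_\theta n^\perp$, and that the distribution $\rho=h+h_{\theta\theta}$ is the image of arc length on $\partial S_t$ under the Gauss map. In particular $\rho\ge0$. Moreover $|S_t|=\pi V(h,h)$, where
$$V(\phi,\psi)=\fint(\phi\psi-\phi_\theta\psi_\theta)$$
and $\fint$ is the mean over $\Sone$.

The next lemma gives the equation for $h$ that underlies \cite[Section 5]{MS}. A similar derivation for Alexandrov solutions appears in \cite[Section 2]{JMSTX}.

\begin{lemma}\label{support}
If $u$ is normalized, then $h\in C^1((0,1)\times\Sone)$ and
\begin{equation}\label{bounds}
h_t=v,\qquad c(1-t)\le v\le h/t,\qquad h,\,|h_\theta|\le N .
\end{equation}
In the sense of distributions,
\begin{equation}\label{weak}
(v^{-3})_t=3(fh_\theta)_\theta+3fh,\qquad f=f(t).
\end{equation}
\end{lemma}
\begin{proof}
Since $u$ lies above its tangent plane at $X(t,\theta)$,
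$$h(s,\theta)\le h(t,\theta)+(s-t)\,v(t,\theta)\qquad(0\le s\le1).$$
As $v$ is continuous, this gives $h_t=v$. The choice $s=0$ gives $v\le h/t$. The choice $s=1$ gives $v\ge c(1-t)$, because $h(1,\theta)-h(t,\theta)\ge c(1-t)^2$ by \eqref{alex}. The functions $h$ and $h_\theta$ are components of $X$, so they are continuous and bounded by $N$.

Take $\varphi\in C_c^\infty((0,1)\times\Sone)$ and regard it also as a function of $x$ by means of $X$. The coarea formula gives
$$\int 3|Du|\,\varphi\,f(u)\,dx=3\int f(t)\,\langle\rho(t,\cdot),\varphi(t,\cdot)\rangle\,dt=3\iint f\,(h\varphi-h_\theta\varphi_\theta)\,d\theta\,dt .$$
On the other hand, the injective map $y=Du(x)$ carries $f(u)\,dx$ to Lebesgue measure on its image. Along the ray with direction $n$, the radius $|y|=1/v(t,\theta)$ is continuous and increasing in $t$. In polar coordinates the same integral therefore equals
$$\iint\varphi\,3|y|^2\,d|y|\,d\theta=\iint\varphi\,d_t(v^{-3})\,d\theta=-\iint\varphi_t\,v^{-3}\,dt\,d\theta .$$
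This proves \eqref{weak}.
\end{proof}

\subsection{Ellipses}
Given $q,a>0$ and $b\in\mathbb{R}$, let
\begin{equation}\label{ellipse}
E(\theta)=|Mn(\theta)|,\qquad M=\begin{pmatrix}a&b\\0&q/a\end{pmatrix}.
\end{equation}
This is the support function of the ellipse $M^TB_1$, so $V(E,E)=q$. The curve $y=Mn$ solves $y''=-y$ and has angular momentum $q$. Its distance from the origin thus satisfies
\begin{equation}\label{pinney}
E''+E=q^2E^{-3},\qquad E(0)=a,\quad E'(0)=b .
\end{equation}
By uniqueness for the initial value problem, every positive solution of this ODE has the form \eqref{ellipse}, and in particular is periodic. This is the Ermakov--Pinney formula \cite{Pi}.

\subsection{Linear equations}
We need two classical results on equations with measurable coefficients.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Let $U$ be a disk in the $(t,\theta)$ plane, and let $L=\partial_t^2+a\,\partial_\theta^2$ with $K^{-1}\le a\le K$. There is an exponent $p=p(K)>2$ such that, for $s=2$ and for $s=p$, the map $L:W^{2,s}\cap W^{1,s}_0(U)\to L^s(U)$ is bijective and $\|D^2\phi\|_{L^s}\le C(K)\|L\phi\|_{L^s}$. See \cite{Cam} or \cite[Theorems 1.2.1 and 1.2.3]{MPS}. By scaling, $C(K)$ does not depend on the radius of $U$.
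\item\label{L2} Let $\phi\ge0$ be a weak solution of a uniformly elliptic equation $\partial_i(a^{ij}\partial_j\phi+b^i\phi)+d\phi=0$ with bounded coefficients in a domain. Then $\sup\phi\le C\inf\phi$ on each compact subset, where $C$ depends only on the two sets, the ellipticity and the bounds on the coefficients. See \cite[Corollary 8.21]{GT}.
\end{enumerate}

\section{Estimates and expansion at positive heights}\label{sec:positive}
In this section $u$ is normalized, $J\subset(0,1)$ is a compact interval, and constants may also depend on $J$. Since $J$ is arbitrary, an estimate that has been proved may be used on a slightly larger interval.

\begin{theorem}\label{positive}
On $J\times\Sone$ we have
\begin{equation}\label{flow}
h_{tt}+f(t)\,h_t^4\,(h_{\theta\theta}+h)=0\quad\text{a.e.},
\end{equation}
and for all $k\ge0$,
\begin{equation}\label{est}
|\partial_\theta^kh|\le C^{k+1}k!,\qquad\|\partial_\theta^kh\|_{C^{1,1}}\le C_k,\qquad\rho\ge c .
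\end{equation}
Moreover $u$ is $C^{1,1}$ on $\{u\in J\}$, and $|D^2u|\le C$ there.
\end{theorem}

\begin{proof}
\textit{Step 1: a $W^{2,p}$ estimate.} The difference quotient $\phi=\e^{-1}(h(t,\theta+\e)-h(t,\theta))$ is $C^1$, and $|\phi|\le N$. By \eqref{weak} it is a weak solution of
$$(b\phi_t)_t+(f\phi_\theta)_\theta+f\phi=0,\qquad b=\int_0^1\big(s\,v(t,\theta+\e)+(1-s)\,v(t,\theta)\big)^{-4}ds ,$$
and $b\sim1$ by \eqref{bounds}. Testing with $\chi^2\phi$, where $\chi$ is a cutoff, bounds $D\phi$ locally in $L^2$, uniformly in $\e$. Hence $h_{\theta\theta},v_\theta\in L^2_{loc}$. Now \eqref{weak} gives $(v^{-3})_t=3f\rho\in L^2_{loc}$, so $h\in W^{2,2}_{loc}$ and \eqref{flow} holds.

Let $L=\partial_t^2+fv^4\partial_\theta^2$. If $\chi$ is a cutoff supported in a disk, then $|L(\chi h)|\le C$ by \eqref{flow} and \eqref{bounds}. Existence in $W^{2,p}$ and uniqueness in $W^{2,2}$, both from \ref{L1}, give
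$$\|h\|_{W^{2,p}(J\times\Sone)}\le C\quad\text{for some }p>2 .$$

\textit{Step 2: analyticity in $\theta$.} Let $U$ be a disk of radius $\delta$ centered at a point of $J\times\Sone$, and let $\mathcal W=W^{2,p}\cap W^{1,p}_0(U;\mathbb{C})$. The linearization of \eqref{flow} at $h$ is
$$\mathcal L\phi=L\phi+4fv^3\rho\,\phi_t+fv^4\phi .$$
For $\phi\in\mathcal W$ the gradient has mean zero, so Morrey's inequality gives $\|\phi\|_{C^1}\le C\delta^{1-2/p}\|D^2\phi\|_{L^p}$. Since $\|\rho\|_{L^p}\le C$, it follows that
$$\|(\mathcal L-L)\phi\|_{L^p}\le C\delta^{1-2/p}\|L\phi\|_{L^p}.$$
Fix $\delta\sim1$ so that this factor is at most $1/2$. Then $\mathcal L:\mathcal W\to L^p$ is invertible and $\|\mathcal L^{-1}\|\le C$.

Choose $\chi\in C_c^\infty(U)$ equal to $1$ on the concentric disk $U'$ of radius $\delta/2$. For small real $\mu$, put $h^\mu(t,\theta)=h(t,\theta+\mu\chi(t,\theta))$. This change of variables leaves $f(t)$ unchanged. By the chain rule $G(\mu,h^\mu)=0$, where
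$$G(\mu,\psi)=T^2\psi+f(t)\,(T\psi)^4\,(\Theta^2\psi+\psi),\qquad\Theta=\frac{1}{1+\mu\chi_\theta}\,\partial_\theta,\quad T=\partial_t-\mu\chi_t\Theta .$$
Because $W^{2,p}\subset C^1$, the map $G$ is holomorphic with values in $L^p$, and bounded by $C$, for complex $|\mu|<c$ and for $\psi-h$ in the unit ball of $\mathcal W$. Its derivatives near $(0,h)$ are then controlled by Cauchy's estimates, and $D_\psi G(0,h)=\mathcal L$.

The implicit function theorem gives a holomorphic curve $\psi(\mu)\in h+\mathcal W$, defined for $|\mu|<c$ with a smaller $c$, such that $\|\psi(\mu)-h\|_{W^{2,p}}\le1$ and whose graph contains all zeros of $G$ near $(0,h)$. Since $h^\mu-h\to0$ in $\mathcal W$ as $\mu\to0$, we have $\psi(\mu)=h^\mu$ for small real $\mu$. On $U'$ this reads $\psi(\mu)=h(t,\theta+\mu)$, so $\partial_\theta^kh=\psi^{(k)}(0)$ there. Cauchy's estimates now give
$$\|\partial_\theta^kh\|_{C^1(U')}\le C\|\partial_\theta^kh\|_{W^{2,p}(U')}\le C^{k+1}k! .$$
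Thus all $\theta$-derivatives of $h$ and $v$ are bounded. So are those of $h_{tt}=-f\rho v^4$, and the first two estimates in \eqref{est} follow.

\textit{Step 3: curvature and Hessian bounds.} Applying $\partial_\theta^2+1$ to \eqref{flow}, we find
$$\rho_{tt}+\big(fv^4\rho_\theta+f(v^4)_\theta\,\rho\big)_\theta+fv^4\rho=0 .$$
Since $\rho\ge0$ and $\fint\rho=\fint h\ge c$, the Harnack inequality \ref{L2} gives $\rho\ge c$. Finally,
$$X_t=vn+v_\theta n^\perp,\qquad X_\theta=\rho\,n^\perp .$$
Hence $X$ is $C^1$, with bounded derivative and with Jacobian $v\rho\ge c$. It follows that $Du=(n/v)\circ X^{-1}$ is locally Lipschitz, with $|D^2u|\le C$.
\end{proof}

\begin{corollary}\label{cor}
Fix $(t_0,\theta_0)\in J\times\Sone$, and evaluate $X,n,v,v_\theta,\rho$ at this point. Use the coordinates $x=X+\xi n^\perp+\eta n$. For $|\xi|,|s|\le c$, the curve $\{u=t_0+s\}$ is given near $X$ by a graph $\eta=\gamma(\xi,s)$, and
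\begin{equation}\label{expansion}
\gamma(\xi,s)=vs-\frac{(\xi-v_\theta s)^2}{2\rho}-\rho v^4\int_0^s(s-\sigma)f(t_0+\sigma)\,d\sigma+O(|\xi|^3+|s|^3).
\end{equation}
\end{corollary}
\begin{proof}
The highest point of the curve is $X(t_0+s,\theta_0)$. By \eqref{flow} and \eqref{est}, its coordinates are
\begin{align*}
\xi_s&=h_\theta(t_0+s,\theta_0)-h_\theta(t_0,\theta_0)=v_\theta s+O(s^2),\\
\eta_s&=h(t_0+s,\theta_0)-h(t_0,\theta_0)=vs-\rho v^4\int_0^s(s-\sigma)f(t_0+\sigma)\,d\sigma+O(|s|^3).
\end{align*}
By \eqref{est}, the curvature of the curve and its derivative along the curve are bounded. So the curve is a graph over $|\xi-\xi_s|\le c$, with $|\gamma_{\xi\xi\xi}|\le C$. At $\xi_s$ we have $\gamma=\eta_s$, $\gamma_\xi=0$ and $\gamma_{\xi\xi}=-1/\rho+O(|s|)$. Taylor's formula in $\xi$ gives \eqref{expansion}.
\end{proof}

\begin{rmk}
The function $\gamma$ is the hodograph transform of $u$. After the triangular unimodular substitution $s=z/\sqrt\rho$, $\xi=\sqrt\rho\,x+v_\theta s$, formula \eqref{expansion} is the expansion that \cite[Corollary 3.1]{MS} gives for $vs-\gamma$, with the error exponent $2+\delta$ replaced by $3$.
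\end{rmk}

\section{Convergence at the minimum point}\label{sec:min}
Define $r(t)>0$ by $\pi r^2=|S_t|$, and let $H=h/r$. The goal of this section is the following result.

\begin{theorem}\label{minimum}
Let $u$ be normalized. There are a universal $\alpha>0$ and an ellipse centered at the origin, with support function $E_0$, such that for $0<t\le1/2$ and all $k\ge0$,
$$S_t\subset B_{C\sqrt t},\qquad\|H(t,\cdot)-E_0\|_{C^k(\Sone)}\le C_kt^\alpha .$$
\end{theorem}

We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{Main}]
By Theorem \ref{minimum}, the functions $\tau^{-1}u(\sqrt\tau x)$ with $0<\tau\le1$ are all normalized, once $N$ is replaced by a larger universal constant. Theorem \ref{positive} with $J=[1/4,1/2]$ then gives $|D^2u|\le C$ on $\{\tau/4\le u\le\tau/2\}$. These sets cover $S_{1/2}\setminus\{0\}$ and $Du$ is continuous, so $Du$ is Lipschitz in $S_{1/2}$ with a universal constant. Theorem \ref{positive} also gives local $C^{1,1}$ regularity in the rest of $S_1$. This proves I.

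By \eqref{est}, $\theta\mapsto X(t,\theta)$ is a regular analytic parametrization of $\{u=t\}$, with curvature $1/\rho>0$. Together with Corollary \ref{cor}, this proves II.

The curve $|S_t|^{-1/2}\{u=t\}$ has support function $H/\sqrt\pi$, and it is parametrized by $(Hn+H_\theta n^\perp)/\sqrt\pi$. Thus III follows from Theorem \ref{minimum}.
\end{proof}

\subsection{The normalized flow and the monotone quantity}
Define $g(t)>0$ by $\pi g^2=|Du(S_t)|$, so that $g^2=\fint v^{-2}$. Differentiating $r^2=V(h,h)$ and $g^2$, and using $v_t=-f\rho v^4$, we obtain
$$rr'=V(h,v)=\fint\rho v,\qquad gg'=frr' .$$
Set $w=gv$ and $q=gr'$. Then
\begin{equation}\label{constraints}
V(H,H)=1,\qquad\fint w^{-2}=1,\qquad V(H,w)=q .
\end{equation}
For a radial solution $H=w=q=1$. The quantity $Q$ of \cite{MS} is $8\pi^2q^2$, and the function $w$ occurs in the equality case of \cite[Theorem 1.2]{JMSTX}. We introduce the two defects
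\begin{equation}\label{defects}
Z=w-qH,\qquad Y=H+H_{\theta\theta}-qw^{-3}.
\end{equation}
By \eqref{constraints} they satisfy
\begin{equation}\label{orth}
V(H,Z)=0,\qquad\fint wY=0 .
\end{equation}

By Theorem \ref{positive}, all these functions are smooth in $\theta$ and locally Lipschitz in $t$. Identities that involve $t$-derivatives hold at every Lebesgue point of $f$, for all $\theta$. The next one is the dissipation formula of \cite[Lemma 5.1]{MS} in the present variables.

\begin{lemma}\label{dissipation}
We have
\begin{equation}\label{evolution}
w_t=-\frac{fr}{g^3}\,w^4Y,\qquad q'=\frac{V(Z,Z)}{gr}-\frac{fr}{g^3}\fint w^4Y^2 .
\end{equation}
\end{lemma}
\begin{proof}
From the definitions,
$$H_t=\frac{v-r'H}{r}=\frac{Z}{gr},\qquad w_t=g'v-gf\rho v^4=\frac{fr}{g^3}\big(qw-(H+H_{\theta\theta})w^4\big).$$
This gives the first identity. For the second, write
$$q'=V(H_t,w)+V(H,w_t)=V(H_t,\,Z+qH)+\fint(Y+qw^{-3})\,w_t .$$
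The two terms containing the factor $q$ vanish by \eqref{orth}.
\end{proof}

\subsection{The dissipation controls the monotone quantity}
The following lemma is the heart of the proof. It is a statement about functions on the circle, and it has no smallness hypothesis. In its proof, primes denote derivatives in $\theta$.

\begin{lemma}\label{key}
Let $H,w\in C^2(\Sone)$ and $q\in\mathbb{R}$ satisfy \eqref{constraints}, and define $Z,Y$ by \eqref{defects}. Suppose that $H,w,q\ge1/K$ and $\|H\|_{C^1},\|w\|_{C^1}\le K$. Then $V(Z,Z)\le0$, and
$$|1-q|\le C(K)\,\e^2,\qquad\text{where }\ \e^2=\fint Y^2-V(Z,Z).$$
\end{lemma}
\begin{proof}
Constants in this proof depend only on $K$. We start with a quantitative form of Minkowski's inequality (compare \cite[Lemma 5.4]{MS}). Let $a=\fint Z\big/\fint H$. Then $Z-aH$ has mean zero, so
$$Z=aH+\ell+\omega,$$
where $\ell$ is a combination of $\cos\theta$ and $\sin\theta$, and $\omega$ contains only frequencies $k\ge2$. Since $\ell''+\ell=0$, we get from \eqref{orth} that $V(\omega,\omega)=V(Z-aH,Z-aH)=V(Z,Z)+a^2$. Therefore
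$$-V(Z,Z)=a^2+\fint(\omega'^2-\omega^2)\ge a^2+\frac35\fint(\omega'^2+\omega^2).$$
Thus $V(Z,Z)\le0$, and $\zeta=Z-\ell=aH+\omega$ satisfies $\|\zeta\|_{W^{1,2}}\le C\e$.

Next we show that $w$ is within $C\e$ of the support function of an ellipse. Since $w=qH+\ell+\zeta$,
$$w''+w=q^2w^{-3}+qY+\zeta''+\zeta .$$
Put $z=w'-\zeta'=qH'+\ell'$, and note that $|z|\le C$. Then
$$w'=z+\zeta',\qquad z'=q^2w^{-3}-w+(qY+\zeta).$$
This is the ODE \eqref{pinney}, written as a first order system, with errors $\zeta'$ and $qY+\zeta$ whose $L^2$ norms are at most $C\e$. Let $E$ be the solution \eqref{ellipse} with $E(0)=w(0)$ and $E'(0)=z(0)$. Both $M$ and $M^{-1}$ are bounded, so $c\le E\le C$. Hence $d=|w-E|+|z-E'|$ satisfies
$$d(\theta)\le C\e+C\int_0^\theta d\qquad(0\le\theta\le2\pi),$$
and Gronwall's lemma gives $d\le C\e$. Since $E$ is periodic, we conclude that
$$\|w-E\|_{W^{1,2}(\Sone)}\le C\e .$$

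Finally, \eqref{pinney} says that $E$ is a critical point of
$$\mathcal F(\phi)=V(\phi,\phi)+q^2\fint\phi^{-2}.$$
As $w,E\ge c$, Taylor's formula gives $|\mathcal F(w)-\mathcal F(E)|\le C\e^2$. Both values are explicit. Multiplying \eqref{pinney} by $E$ and integrating shows that $\mathcal F(E)=2V(E,E)=2q$. By \eqref{constraints} and \eqref{orth}, $\mathcal F(w)=2q^2+V(Z,Z)$. Therefore $2q\,|q-1|\le C\e^2$.
\end{proof}

\subsection{Decay}
We measure the speed at which $w$ changes by
$$m(t)=t\,\max_\theta|\partial_t\log w(t,\theta)| .$$
Like $q$, this quantity is affine invariant. It can therefore be estimated in coordinates adapted to each height, and then integrated in the original ones.

\begin{lemma}\label{decay}
On $(0,1/2]$ we have $r\sim g\sim\sqrt t$ and $q\sim1$, and
\begin{equation}\label{ODI}
|1-q|+m^3\le-C\,t\,q'\quad\text{a.e.}
\end{equation}
Consequently, for a universal $\beta>0$,
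\begin{equation}\label{rates}
0\le1-q(t)\le Ct^\beta,\qquad\int_0^tm(s)\,\frac{ds}{s}\le Ct^{\beta/3}.
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $t\in[1/4,1/2]$. By \eqref{bounds} and \eqref{est}, each of $r,g,q,H,w$ is comparable to $1$, and $H,w,Y$ are universally bounded in $C^1(\Sone)$. In particular $|Y|\ge\frac12\max|Y|$ on an arc of length $c\max|Y|$, so by \eqref{evolution},
$$m^3\le C\max|Y|^3\le C\fint Y^2 .$$
Lemmas \ref{dissipation} and \ref{key} now give \eqref{ODI} on this interval.

To reach smaller heights, extend $h,v,w$ to $1$-homogeneous functions of $e\in\mathbb{R}^2$. Under the rescaling \eqref{rescale},
$$\tilde h(s,e)=\frac{h(\tau s,A^{-T}e)}{\sqrt\tau},\qquad\tilde r(s)=\frac{r(\tau s)}{\sqrt\tau},\qquad\tilde g(s)=\frac{g(\tau s)}{\sqrt\tau}.$$
Hence $\tilde q(s)=q(\tau s)$ and $\tilde w(s,e)=w(\tau s,A^{-T}e)$. Since $\partial_t\log w$ is $0$-homogeneous, also $\tilde m(s)=m(\tau s)$. Take $\tau=2^{-j}$, choose $A$ by Lemma \ref{john}, and apply the first paragraph to $\tilde u$. This gives \eqref{ODI} and the bounds on $r,g,q$ on all of $(0,1/2]$.

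Let $\beta$ be the reciprocal of the constant in \eqref{ODI}. Then $t(1-q)'\ge\beta|1-q|$, so both $t^\beta(1-q)$ and $t^{-\beta}(1-q)$ are nondecreasing. The first tends to $0$ as $t\to0$, which gives $1-q\ge0$. The second is at most its value at $1/2$, which gives $1-q\le Ct^\beta$. By H\"older's inequality and \eqref{ODI},
$$\int_{t/2}^tm\,\frac{ds}s\le\Big(\int_{t/2}^tm^3\,\frac{ds}s\Big)^{1/3}\le C\big(q(t/2)-q(t)\big)^{1/3}\le Ct^{\beta/3}.$$
Summing over dyadic intervals completes the proof of \eqref{rates}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimum}]
We have $w(1/2,\cdot)\sim1$. By \eqref{rates}, $\log w(t,\cdot)$ stays universally bounded and converges uniformly as $t\to0$. So there is a positive function $E_0$ with
$$w\sim1,\qquad|w-E_0|\le Ct^{\beta/3}\qquad(0<t\le1/2).$$
Since $h_t=w/g$ and $r'=q/g$, with $g\sim r\sim\sqrt t$, integration from $t=0$ gives
$$h\le C\sqrt t,\qquad|H-E_0|=\frac1r\,\Big|\int_0^t\frac{w-qE_0}{g}\,ds\Big|\le Ct^{\beta/3}.$$

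The first inequality says that $S_t\subset B_{C\sqrt t}$. We may therefore apply Theorem \ref{positive} to the rescalings \eqref{rescale} with $A=I$, with a larger universal $N$. It shows that $H$ and $w$ are bounded in every $C^k(\Sone)$, uniformly for $t\le1/2$. The same bounds pass to $E_0$. By the interpolation inequality $\|\phi\|_{C^k}^2\le C_k\|\phi\|_{C^0}\|\phi\|_{C^{2k}}$,
$$\|H-E_0\|_{C^k}\le C_kt^\alpha,\qquad\alpha=\beta/6 .$$

It remains to identify $E_0$. As $t\to0$, the function $Y$ converges uniformly to $E_0''+E_0-E_0^{-3}$. By \eqref{evolution} we have $m\ge c\max|Y|$, and $m(t)/t$ is integrable near $0$, so this limit vanishes. Thus $E_0$ solves \eqref{pinney} with $q=1$, and it is the support function of an ellipse centered at the origin.
\end{proof}

\begin{rmk}
The argument also covers the setting of \cite[Theorem 5.1]{MS}, where $\{u=0\}=\{0\}$ and $\lambda t^\kappa\le f(t)\le\Lambda t^\kappa$ with $|\kappa|<2$. Constants then depend on $\kappa$, and $\sqrt\tau$ is replaced by $\tau^{(2-\kappa)/4}$ in \eqref{rescale}.

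The proof of Lemma \ref{john} is unchanged if $\kappa\le0$. If $\kappa>0$, we follow \cite[Lemma 5.3]{MS} and use the barrier $\Phi=(2|x-x_0|/\sigma-1)_+^{3/(2-\kappa)}$, which satisfies $\det D^2\Phi\le C\sigma^{-4}\Phi^\kappa$. If $\sigma$ were large, comparison on $B_\sigma(x_0)\cap\{\tilde u>\Phi\}$ would give $\tilde u\le\Phi$ in $B_\sigma(x_0)$, and $\tilde u$ would vanish on a disk. Hence $\sigma\le C$. It follows that $|S_t|\le Ct^{1-\kappa/2}$, so $\int f(u)\,dx\le C$ and \eqref{alex} holds.

The rest of the proof is the same, with $r\sim t^{(2-\kappa)/4}$ and $g\sim t^{(2+\kappa)/4}$. It gives II, III and $|D^2u|\le Cu^{\kappa/2}$ in $S_{1/2}$. We do not treat the further variant in \cite[Remark 5.1]{MS}, where $f$ vanishes at positive heights.
\end{rmk}

\section{Further questions}\label{sec:further}
\begin{enumerate}
\item The monotone quantity exists in every dimension \cite{JMSTX}, but the proof of Lemma \ref{key} uses an ODE. Does an inequality like \eqref{ODI} hold in higher dimensions for measurable $f$?
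\item How does the best exponent $\alpha$ in Theorem \ref{Main} depend on $\Lambda/\lambda$?
\end{enumerate}

\end{document}
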